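\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Spc}{\mathbf{S}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Zh}{\mathrm{Z}^{\mathrm{h}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathrm{L}}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Iterated loop objects and the derived centers\\ of algebraic theories}
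\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For every algebraic theory, we show that the derived center of the category of $n$-fold loop objects in its algebras is the same for all finite $n\geqslant2$, and we express it through the Taylor tower of the identity. For $n$-fold loop spaces it is the discrete monoid $\{0,1\}$. We also show that the derived center of the category of $\E_n$-spaces is $\{0\}\sqcup\Omega\Aut(\E_n)$ for finite $n$. This is homotopically discrete only for $n\leqslant2$, and the same formula holds for every reduced operad other than $\E_\infty$. These results answer a question of Dwyer and Szymik.
\end{abstract}

\section{Introduction}

A braided monoidal category has a symmetry that moves neither objects nor morphisms: the square of the braiding makes the identity functor monoidal in a second way. This symmetry commutes with all braided functors. Its topological counterpart is a natural self-map of all $\E_2$-spaces, and hence a point of the \emph{homotopy coherent center} of their category. By definition, the center $\Zh(\C)$ of a homotopy theory $\C$ is the space of homotopy coherent endomorphisms of its identity functor~\cite{Szymik}.

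Dwyer and Szymik~\cite[Theorem~7.4]{DS} proved that the center of the category of simplicial algebras over a discrete algebraic theory is homotopically discrete, and that it can be computed on the finitely generated free algebras. They deduced that loop spaces and $\mathrm{A}_\infty$-spaces have center $\{0,1\}$. Their paper ends by asking for the centers of $\Omega^n$-spaces and of $\E_n$-spaces for $2\leqslant n\leqslant\infty$. The reduction to free algebras remains valid in these cases, but it no longer produces an answer. The mapping spaces between free $\Omega^n$-spaces, for instance, contain the homotopy groups of all wedges of $n$-spheres.

We will prove that, for $2\leqslant n<\infty$,
\[
\Zh(\Omega^n\text{-spaces})\simeq\{0,1\}
\qquad\text{and}\qquad
\Zh(\E_n\text{-spaces})\simeq\{0\}\sqcup\Omega\Aut(\E_n),
\]
where $\Aut(\E_n)$ is the space of derived automorphisms of the little disks operad. For $n=2$ the second center is discrete: it consists of zero and the integral powers of the symmetry described above. For $n\geqslant3$ it has non-trivial homotopy groups in infinitely many degrees. The case $n=\infty$ is different, and it follows from known universal properties (Remark~\ref{rem:infinity}).

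Each of the two formulas comes from a general theorem. Theorem~\ref{thm:loops} extends the theorem of Dwyer and Szymik from algebras to iterated loop objects in algebras, for every theory, discrete or not. If $\C$ is the category of pointed algebras and $P_k$ denotes Goodwillie's $k$-excisive approximation, it says that
\[
\Zh(n\text{-fold loop objects in }\C)\simeq\lim_k\Nat(\Id_\C,P_k\Id_\C)
\]
for all finite $n\geqslant2$. In particular, the left hand side does not depend on $n$. Theorem~\ref{thm:discrete} turns this into a calculation with sets for suitable discrete theories. For augmented commutative $\bbF_p$-algebras, the result consists of zero and the powers of Frobenius, which remain distinct for all finite $n$. Some hypothesis is needed for discreteness, as Example~\ref{ex:nondiscrete} shows. The second general result, Theorem~\ref{thm:operads}, concerns algebras over operads. It implies that $\E_\infty$ is the only reduced operad $\Op$ whose algebras have a center other than $\{0\}\sqcup\Omega\Aut(\Op)$.

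The first theorem builds on Goodwillie's observation that $P_k$ only depends on the values of a functor at highly connected objects~\cite{G3}. For loop spaces we combine it with Curtis' convergence theorem~\cite{Curtis}. The relation between the lower central series and Goodwillie calculus is the subject of~\cite{BD}. The second theorem uses a version of the argument of Eckmann and Hilton~\cite{EH}, and the explicit answer for $n=2$ uses Horel's computation of $\Aut(\E_2)$ in~\cite{Horel}. We do not compute $\Aut(\E_n)$ for $n\geqslant3$. In another direction, the center of the category of non-connective derived rings is treated in~\cite[Example~5.25]{AHKN}.

Section~\ref{sec:theories} fixes the language. Section~\ref{sec:polynomial} contains what we need about polynomial functors, and Section~\ref{sec:loops} applies it to loop objects. Section~\ref{sec:operads} deals with operads and is independent of the two sections before it. Examples are collected in Sections~\ref{ssec:apps_loops} and~\ref{ssec:apps_operads}.

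\section{Homotopy theories of algebras}\label{sec:theories}

This section recalls some standard facts and introduces the categories of loop objects.

\subsection{Categories and centers}

By a category we mean an $\infty$-category, and all limits and colimits are the homotopy invariant ones. Large constructions are carried out in a larger universe. We write $\Spc$ and $\Spc_*$ for spaces and pointed spaces. A pointed space is \emph{$n$-connective} if it is $(n-1)$-connected. A map is \emph{$k$-connected} if its fibers are $(k-1)$-connected, and such maps are closed under colimits in the category of arrows.

We set $\Zh(\C)=\Nat(\Id_\C,\Id_\C)$. This agrees with the definition for simplicial categories, see~\cite[Section~3.5]{DS}. Spaces of natural transformations are limits
\begin{equation}\label{eq:end}
\Nat(H,G)\simeq\lim_{x\to y}\Map(Hx,Gy)
\end{equation}
over the twisted arrow category of the source~\cite[Proposition~5.1]{GHN}. A functor is \emph{faithful} if it induces inclusions of unions of components on mapping spaces.

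\begin{lemma}\label{lem:faithful}
If $j$ is faithful, then $\Nat(H,G)\to\Nat(jH,jG)$ is the inclusion of the components of those transformations whose value at each object $x$ lies in the image of $\Map(Hx,Gx)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:end}, the map is a limit of inclusions of components. It is therefore such an inclusion, and a transformation lies in its image if and only if all the associated maps $jHx\to jGy$ come from maps $Hx\to Gy$. Each of them is the value at $x$ followed by a map in the image of $j$.
\end{proof}

\subsection{Algebraic theories}

An \emph{algebraic theory} is a category $\Theta$ with finite coproducts whose objects are the finite coproducts of copies of one chosen object. It is \emph{discrete} if its mapping spaces are. The category $\Alg(\Theta)$ consists of the presheaves of spaces on $\Theta$ that take finite coproducts to products, and it contains $\Theta$ as the finitely generated free algebras. For discrete $\Theta$, it is the homotopy theory of simplicial $\Theta$-algebras~\cite{Badzioch}. We use two facts from~\cite[Section~5.5.8]{HTT}.

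\begin{itemize}
\item[(A)] Let $P$ be an object of a cocomplete category such that $\Map(P,-)$ is conservative and preserves sifted colimits. Then the category is $\Alg(\Theta)$, where $\Theta$ is the full subcategory of finite coproducts of copies of $P$.
\item[(B)] A functor $G$ from $\Theta$ to a cocomplete category extends uniquely to a functor $\LL G$ on $\Alg(\Theta)$ that preserves sifted colimits, and $\LL G$ is the left Kan extension. Consequently, if $H$ preserves sifted colimits, then $\Nat(H,K)\simeq\Nat(H|\Theta,K|\Theta)$ for every functor $K$.
\end{itemize}

The case $H=K=\Id$ of (B) is the equivalence $\Zh(\Alg(\Theta))\simeq\Zh(\Theta)$ of Dwyer and Szymik.

\subsection{Loop objects}\label{ssec:notation}

Given a theory $\Theta$, let $\C$ be the category of pointed objects in $\Alg(\Theta)$. If $\Theta$ has \emph{a single constant}, meaning that the free algebra on the empty set is contractible, then $\C=\Alg(\Theta)$. The underlying space functor $U\colon\C\to\Spc_*$ is conservative, and it preserves limits and sifted colimits. Let $F$ be its left adjoint. The functor $T=UF$ preserves sifted colimits and satisfies $T(*)\simeq*$.

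Let $\C_n\subseteq\C$ be the full subcategory of objects with $n$-connective underlying space, so that $\C_0=\C$. For $n\geqslant1$, the recognition principle~\cite[Section~5.2.6]{HA} identifies $n$-connective pointed spaces with grouplike $\E_n$-spaces. Applied to product preserving presheaves, it identifies $\C_n$ with the category of grouplike $\E_n$-monoids in $\Alg(\Theta)$. These are the \emph{$n$-fold loop objects}. For the theory of sets they are the $\Omega^n$-spaces.

\section{Polynomial functors}\label{sec:polynomial}

A functor is \emph{$k$-excisive} if it takes strongly cocartesian $(k+1)$-cubes to cartesian cubes, and \emph{polynomial} if it is $k$-excisive for some $k$. In this section we show that $T$ is approximated by polynomial functors, and that transformations into a polynomial functor can be computed on any $\C_n$. We keep the notation of Section~\ref{ssec:notation}.

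\subsection{Connectivity}

Let $S$ be a non-empty finite set. Throughout this subsection, $\X$ is a strongly cocartesian $S$-cube of pointed spaces in which the maps $\X(\emptyset)\to\X(\{s\})$ are $k_s$-connected, with $k_s\geqslant0$. A cube is \emph{$c$-cocartesian} if the map to its last vertex from the colimit of the others is $c$-connected, and \emph{$c$-cartesian} cubes are defined dually.

\begin{lemma}\label{lem:cells}
If $H\colon\Spc_*\to\Spc$ preserves sifted colimits, then $H\X$ is $c$-cocartesian for $c=\sum_s(k_s+1)-1$.
\end{lemma}

\begin{proof}
The restriction of $H$ to finite pointed sets is a colimit of corepresentable functors $X\mapsto X^r$. These functors preserve sifted colimits on $\Spc_*$, so $H$ itself is their colimit. We may therefore assume $H(X)=X^r$.

Choose a CW model in which $\X(\{s\})$ is obtained from $\X(\emptyset)$ by attaching cells of dimension at least $k_s+1$, and in which $\X(V)$ is the union of $\X(\emptyset)$ and the $\X(\{s\})$ for $s\in V$. Then $\X(V)^r\cap\X(W)^r=\X(V\cap W)^r$, so the homotopy colimit over the proper subsets of $S$ is the union of these subcomplexes. A product cell of $\X(S)^r$ outside this union has, for each $s$, a factor among the cells attached for $s$. Its dimension is at least $\sum_s(k_s+1)$.
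\end{proof}

We will combine this with two theorems of Goodwillie. First, suppose that the restriction of an $S$-cube to the subsets of $V$ is $c(V)$-cocartesian for each non-empty $V\subseteq S$, with $c(V)$ monotone in $V$. Then the cube is $c$-cartesian, where $c$ is the minimum of $1-|S|+\sum_\alpha c(V_\alpha)$ over all partitions $\{V_\alpha\}$ of $S$~\cite[Theorem~2.5]{G2}. Second, suppose that a functor $H$ takes all cubes $\X$ with $k_s>\rho$ to $(\sum_sk_s-\rho(|S|-1))$-cartesian cubes. Then $H$ is $\rho$-analytic, and $H(X)\to\lim_kP_kH(X)$ is an equivalence for $\rho$-connected $X$~\cite[Theorem~1.13]{G3}.

We say that $\Theta$ \emph{has a group operation} if it receives a map from the theory of groups.

\begin{proposition}\label{prop:convergence}
The functor $T$ preserves $n$-connective spaces. The map $T(X)\to\lim_kP_kT(X)$ is an equivalence for simply connected $X$. If $\Theta$ has a group operation, it is an equivalence for connected $X$.
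\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lem:cells} for the $1$-cube $*\to X$. For a general cube, the lemma gives $c(V)=\sum_{s\in V}(k_s+1)-1$. The minimum is attained at the partition into singletons, so $T\X$ is $(1-|S|+\sum_sk_s)$-cartesian. Thus $T$ is $1$-analytic.

If there is a group operation, then $T\simeq\Omega BT$, where $BT$ is the realization of the bar construction $[q]\mapsto T^{\times q}$. The lemma applies in each degree $q\geqslant1$, and the cube in degree zero is cocartesian. Realization therefore improves the estimate by one, giving $c(V)=\sum_{s\in V}(k_s+1)$ for $BT\X$. Hence $BT\X$ is $(1+\sum_sk_s)$-cartesian, and $T$ is $0$-analytic.
\end{proof}

For $n\geqslant1$, let $\Theta_n\subseteq\C$ be the full subcategory of the objects $F(S^n\vee\dots\vee S^n)$.

\begin{corollary}\label{cor:connective}
For $n\geqslant0$, the subcategory $\C_n$ is closed under colimits in $\C$, and suspension maps $\C_n$ into $\C_{n+1}$. For $n\geqslant1$, we have $\C_n\simeq\Alg(\Theta_n)$.
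\end{corollary}

\begin{proof}
The subcategory $\C_n$ is closed under sifted colimits, and it contains $F(X)$ whenever $X$ is $n$-connective. Every $A$ in $\C_n$ is the realization of its bar resolution $[q]\mapsto FT^qUA$, whose terms are of this form. Since $F$ preserves coproducts and suspensions, finite coproducts of objects of $\C_n$ lie in $\C_n$, and their suspensions lie in $\C_{n+1}$. Sifted colimits and finite coproducts generate all colimits. Finally, $\Map(F(S^n),-)=\Omega^nU$ is conservative on $\C_n$ and preserves sifted colimits there, by the recognition principle. Now apply (A).
\end{proof}

\subsection{Restriction to highly connected objects}

In the next result, no hypothesis is placed on the source functor.

\begin{proposition}{\upshape\bf(Restriction)}\label{prop:restriction}
Let $H,G\colon\C\to\D$ be functors into a category with finite limits. If $G$ is polynomial, then
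\[
\Nat(H,G)\longrightarrow\Nat(H|\C_n,G|\C_n)
\]
is an equivalence for every finite $n$.
\end{proposition}

\begin{proof}
Let $G$ be $k$-excisive, and write $H_n$ and $G_n$ for the restrictions to $\C_n$. It suffices to compare $n$ with $n+1$. For $A$ in $\C$ and $V\subseteq\{0,\dots,k\}$, let $A*V$ be the cofiber of the fold map $\coprod_VA\to A$. This is a strongly cocartesian cube with $A*\emptyset=A$. For $V\neq\emptyset$, the object $A*V$ is a coproduct of copies of $\Sigma A$, so it lies in $\C_{n+1}$ if $A$ lies in $\C_n$. A functor $K$ on $\C_{n+1}$ therefore gives a functor
\[
RK\colon A\longmapsto\lim_{V\neq\emptyset}K(A*V)
\]
on $\C_n$. The cube provides maps $\theta\colon K\to R(K|\C_{n+1})$, natural in functors $K$ on $\C_n$. It also provides maps $\theta'\colon K\to(RK)|\C_{n+1}$, natural in functors $K$ on $\C_{n+1}$, and $\theta$ restricts to $\theta'$. Consider
\begin{multline*}
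\Nat(H_n,G_n)\xrightarrow{\ a\ }\Nat(H_{n+1},G_{n+1})\xrightarrow{\ b\ }\Nat(H_n,RG_{n+1})\\
\xrightarrow{\ c\ }\Nat(H_{n+1},(RG_{n+1})|\C_{n+1}),
\end{multline*}
where $a$ and $c$ are restrictions and $b(\phi)=R\phi\circ\theta$. By naturality, $ba$ is composition with $\theta\colon G_n\to RG_{n+1}$, and $cb$ is composition with its restriction $\theta'$. Both are equivalences because $G$ is $k$-excisive. It follows that $b$ is an equivalence, and so is $a$.
\end{proof}

\subsection{Derived functors}

Let $\Theta$ be discrete, with a single constant. A functor $M$ from $\Theta$ to abelian groups has \emph{degree at most $d$} if the cube
\begin{equation}\label{eq:split}
V\longmapsto M\Big(A\sqcup\coprod_{v\in V}B_v\Big),\qquad V\subseteq\{0,\dots,d\},
\end{equation}
is cocartesian as a cube of Eilenberg--Mac\,Lane spectra, for all $A$ and $B_v$ in $\Theta$. An example is the $d$-th symmetric or Lie power of a functor that takes finite coproducts to direct sums of free modules, because the higher cross effects of these powers vanish. The first step in the following proof is standard, compare~\cite{JM}.

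\begin{lemma}\label{lem:derived}
Let $\dots\to G_1\to G_0=*$ be a tower of functors from $\Theta$ to discrete algebras. Assume that each $G_k\to G_{k-1}$ is, on underlying sets, the orbit map of a natural free action of a functor $M_k$ of finite degree. Then the functors $\LL G_k\colon\C\to\C$ are polynomial.
\end{lemma}

\begin{proof}
Let $M$ have degree at most $d$, and regard $\LL M$ as a functor to spectra. By passing to sifted colimits in each variable, we see that the cubes~\eqref{eq:split} for $\LL M$ are cocartesian for all $A$ and $B_v$ in $\C$. Every object under $A$ is the realization of a simplicial object under $A$ with terms of the form $A\sqcup B$. Hence every strongly cocartesian cube is a realization of cubes $V\mapsto A\sqcup\coprod_{v\in V}B_v$. So $\LL M$ is $d$-excisive, and so is $\Omega^\infty\Sigma\LL M$.

On underlying spaces, $G_{k-1}$ is the homotopy orbit space of the action of $M_k$ on $G_k$. Homotopy orbits commute with sifted colimits, so there is a natural fiber sequence
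\[
U\LL G_k\longrightarrow U\LL G_{k-1}\longrightarrow\Omega^\infty\Sigma\LL M_k.
\]
Polynomial functors are closed under fibers, and $U$ detects cartesian cubes. The claim follows by induction.
\end{proof}

\section{Loop objects}\label{sec:loops}

We now determine the centers of the categories $\C_n$. Every natural endomorphism of the identity restricts to full subcategories, so there are maps of monoids
\[
\Zh(\C)\longrightarrow\Zh(\C_1)\longrightarrow\Zh(\C_2)\longrightarrow\cdots.
\]

\subsection{Centers of categories of loop objects}

\begin{proposition}\label{prop:tower}
Let $n\geqslant1$, and let $\Id_\C\to(G_k)$ be a map to a tower of polynomial endofunctors of $\C$. If $A\to\lim_kG_kA$ is an equivalence for all $A$ in $\Theta_n$, then
\[
\Zh(\C_n)\simeq\lim_k\Nat(\Id_\C,G_k).
\]
These equivalences are compatible with the maps from $\Zh(\C)$, and with restriction to any larger $n$ for which the hypothesis holds.
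\end{proposition}

\begin{proof}
The inclusion $J\colon\C_n\to\C$ is full and faithful, so $\Zh(\C_n)\simeq\Nat(J,J)$. Consider
\[
\Nat(J,J)\longrightarrow\lim_k\Nat(J,G_kJ)\longleftarrow\lim_k\Nat(\Id_\C,G_k).
\]
By Corollary~\ref{cor:connective} and (B), transformations out of $J$ can be computed on $\Theta_n$. The hypothesis then shows that the first map is an equivalence. The second is an equivalence by Proposition~\ref{prop:restriction}. Both maps commute with restriction.
\end{proof}

In $\C$, finite limits commute with sequential colimits. Endofunctors of $\C$ therefore have Taylor towers, given by Goodwillie's construction~\cite[Section~6.1.1]{HA}.

\begin{theorem}{\upshape\bf(Centers of loop objects)}\label{thm:loops}
For every algebraic theory and all $2\leqslant n<\infty$, the restriction $\Zh(\C_n)\to\Zh(\C_{n+1})$ is an equivalence, and
\[
\Zh(\C_n)\simeq\lim_k\Nat(\Id_\C,P_k\Id_\C).
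\]
If the theory has a group operation, the same holds for $n=1$.
\end{theorem}

\begin{proof}
The construction of $P_k$ uses finite colimits and the zero object in the source, and finite limits and sequential colimits in the target. The former are preserved by $F$ and the latter by $U$. Hence $U\circ P_k\Id_\C\circ F\simeq P_kT$ as towers under $T$. By Proposition~\ref{prop:convergence}, the Taylor tower of $\Id_\C$ converges on $\Theta_n$ in the stated range of $n$. Proposition~\ref{prop:tower} gives the result.
\end{proof}

\subsection{Discrete theories}

The Taylor tower rarely takes discrete values on free algebras. However, Proposition~\ref{prop:tower} allows us to use another tower in its place.

\begin{theorem}\label{thm:discrete}
Let $\Theta$ be a discrete theory with a single constant, and let $(G_k)$ be a tower as in Lemma~\ref{lem:derived}, with a map from the inclusion of $\Theta$ into discrete algebras. Let $n\geqslant1$, and assume that $A\to\lim_k\LL G_kA$ is an equivalence for all $A$ in $\Theta_n$. Then $\Zh(\C_n)$ is homotopically discrete. Its components are the natural homomorphisms
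\[
A\longrightarrow\lim_kG_kA
\]
of finitely generated free algebras $A$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:tower} applies to the tower $(\LL G_k)$ by Lemma~\ref{lem:derived}. By (B), the space $\Nat(\Id_\C,\LL G_k)$ can be computed on $\Theta$. There both functors take discrete values, so it is the set of ordinary natural transformations.
\end{proof}

To check the hypothesis, we model a finite wedge of spheres by a degreewise finite simplicial set $X$ with one vertex. Then $F(X)$ is the degreewise free simplicial algebra on $X$ modulo the base point, and $\LL G_kF(X)$ is obtained by applying $G_k$ degreewise.

\subsection{Applications}\label{ssec:apps_loops}

We begin with the first half of the question of Dwyer and Szymik.

\begin{corollary}\label{cor:loopspaces}
For $2\leqslant n<\infty$, we have
\[
\Zh(\Omega^n\text{\upshape-spaces})\simeq\{0,1\},
\]
where $0$ is the family of constant maps and $1$ is the family of identities.
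\end{corollary}

\begin{proof}
By Kan's loop group construction, $n$-connective pointed spaces are equivalent to the category $\C_{n-1}$ for the theory of groups. Let $G_kA=A/\Gamma_{k+1}A$ be the quotients by the lower central series. For free $A$, the central subgroup $\Gamma_kA/\Gamma_{k+1}A$ is the $k$-th Lie power of the abelianization, so the tower is as in Lemma~\ref{lem:derived}. Curtis~\cite{Curtis} proved that the connectivity of $\Gamma_kA$ tends to infinity with $k$ if $A$ is a connected free simplicial group. Thus Theorem~\ref{thm:discrete} applies.

Since $\lim_kG_k\bbZ=\bbZ$, every natural homomorphism $A\to\lim_kG_kA$ has the form $a\mapsto a^d$ for an integer $d$. In the free group on $x$ and $y$ we have
\[
(xy)^d\equiv x^dy^d[y,x]^{d(d-1)/2}\pmod{\Gamma_3}.
\]
The commutator has infinite order modulo $\Gamma_3$, so $d$ is $0$ or $1$. Both values occur.
\end{proof}

Comparing this with Theorem~\ref{thm:loops} gives information about the Taylor tower at a disconnected space. Nervo~\cite[Remark~2.2.24]{Nervo} obtained the $2$-local version of the following statement by a different method.

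\begin{corollary}
The map $S^0\to\lim_kP_k\Id_{\Spc_*}(S^0)$ is an equivalence.
\end{corollary}

\begin{proof}
For an endofunctor $G$ of $\Spc_*$ with $G(*)\simeq*$, the Yoneda lemma gives $\Nat(\Id,G)\simeq G(S^0)$. By Theorem~\ref{thm:loops} for the theory of sets, the map in question is the restriction $\Zh(\Spc_*)\to\Zh(\Omega^2\text{-spaces})$. This is an equivalence by Corollary~\ref{cor:loopspaces}.
\end{proof}

\begin{example}
Let $\C$ be the category of augmented simplicial commutative $\bbF_p$-algebras, which we identify with non-unital ones. Set $G_kA=A/A^{k+1}$. For free $A$ we have $A^k/A^{k+1}=\Sym^k(A/A^2)$, and this acts on $G_kA$ by addition. If $V$ is a connected simplicial vector space, then $\Sym^j(V)\simeq\Sigma^j\Lambda^j(\Omega V)$ is $j$-connective~\cite[I.4.3.2.1]{Illusie}. So Theorem~\ref{thm:discrete} applies for all $n\geqslant1$.

A natural homomorphism $A\to\lim_kG_kA$ is given by a power series $f\in x\bbF_p[[x]]$ with $f(xy)=f(x)f(y)$ and $f(x+y)=f(x)+f(y)$. The first equation forces $f=0$ or $f=x^m$, and the second forces $m$ to be a power of $p$. Therefore
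\[
\Zh(\C_n)\simeq\{0\}\sqcup\{\mathrm{Frob}^i\mid i\geqslant0\}
\qquad\text{for all }1\leqslant n<\infty.
\]
No finite connectivity assumption makes Frobenius naturally homotopic to zero.
\end{example}

In contrast with the case $n=0$, discreteness of the theory alone does not imply discreteness of the center.

\begin{example}\label{ex:nondiscrete}
Let $N$ be a functor from finite-dimensional $\bbF_2$-vector spaces to simplicial $\bbF_2$-vector spaces with $N(0)=0$. Define a theory $\Theta^N$ whose objects are the finite-dimensional vector spaces. A morphism from $V$ to $W$ is a pair of linear maps $f\colon V\to W$ and $u\colon V\to N(W)$, and composition is
\[
(g,v)\circ(f,u)=(gf,\,N(g)u+vf).
\]
Coproducts are direct sums, and there is a single constant. We have $T(X)=V\oplus N(V)$, where $V=\widetilde\bbF_2[X]$ is the reduced linearization. Fix $n\geqslant1$, and let $X$ range over the finite wedges of $n$-spheres. The mapping spaces of $\Theta_n$ are powers of the spaces $\Omega^nT(X)$. So a map $N\to N'$ that is an equivalence on these $V$ induces an equivalence on $\Theta_n$, and hence on $\C_n$.

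Let $B(V)$ be the non-unital Boolean ring of functions $V^*\to\bbF_2$ that vanish at zero. It contains $V$, and $N(V)=B(V)/V$ defines a discrete theory. For $V=\widetilde\bbF_2[X]$ as above, the simplicial ring $B(V)$ is contractible. Indeed, it vanishes in degree zero. If $x$ has positive degree and all its faces are zero, then $y=s_0x\cdot s_1x$ has $d_1y=x^2=x$, and its other faces are zero.

The mapping cone of $V\to B(V)$ thus maps by equivalences, for these $V$, both to $N(V)$ and to $V\otimes\widetilde\bbF_2[S^1]$. The latter functor defines the theory of modules over the square-zero extension $R=\bbF_2\oplus\widetilde\bbF_2[S^1]$. After a shift, $\C_n$ is therefore equivalent to the category of simplicial $R$-modules. Scalar multiplication and evaluation at the module $R$ exhibit $R$ as a retract of $\Zh(\C_n)$. Since $\pi_1R\neq0$, the center of $\C_n$ is not homotopically discrete for any $n\geqslant1$.
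\end{example}

\section{Operads}\label{sec:operads}

Let $\Op$ be an operad in spaces with one color, regarded as an $\infty$-operad in the sense of~\cite{HA}. We write $\Aut(\Op)$ for its automorphism space as an $\infty$-operad, and $\Alg_\Op$ for the category of $\Op$-algebras in spaces. In this section $U\colon\Alg_\Op\to\Spc$ is the forgetful functor to unpointed spaces and $F$ is its left adjoint. By (A), $\Alg_\Op$ is the category of algebras over the theory formed by the $F(I)$ for finite sets $I$. We will split its center into pieces and treat them one at a time.

\subsection{Degrees}

The Yoneda lemma and the formula for free algebras~\cite[Section~3.1.3]{HA} give
\begin{equation}\label{eq:free}
\Nat(U^I,U)\simeq UF(I)\simeq\coprod_{k\geqslant0}\big(\Op(k)\times I^k\big)_{h\Sigma_k}.
\end{equation}
This space decomposes further according to how often each generator occurs. The summand in which each generator occurs exactly once is $\Op(I)$, included by means of its action on algebras.

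A point $\eta$ of $\Zh(\Alg_\Op)$ has an underlying operation $U\eta$ in $\Nat(U,U)\simeq\coprod_k\Op(k)_{h\Sigma_k}$. We call the index $k$ of its summand the \emph{degree} of $\eta$. If $\eta$ has degree $k$, then $U\eta$ is naturally homotopic to $a\mapsto\mu(a,\dots,a)$ for some $\mu\in\Op(k)$. Degrees multiply under composition.

\subsection{Degrees zero and one}

\begin{proposition}\label{prop:zero}
If $\Op(0)$ is contractible, then so is the degree zero part of $\Zh(\Alg_\Op)$.
\end{proposition}

\begin{proof}
By (B) and~\eqref{eq:end}, the center is a limit of the spaces $\Map(F(I),F(J))\simeq UF(J)^I$. The algebra $F(\emptyset)$ is a zero object, and the component of the zero map is $\Op(0)^I\simeq*$. These components form a subdiagram. Its limit is contractible, and it is the part of the center on which all values $F(I)\to F(I)$ are null. As $F(I)$ is a coproduct of copies of $F(1)$, this is the degree zero part.
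\end{proof}

\begin{proposition}\label{prop:one}
For every operad $\Op$, the invertible components of $\Zh(\Alg_\Op)$ form a space equivalent to $\Omega\Aut(\Op)$. If $\Op(1)$ is grouplike, they are exactly the components of degree one.
\end{proposition}

\begin{proof}
Let $\D=\Fun(\Alg_\Op,\Spc)$, with its cartesian monoidal structure $\D^\times$. Products in $\D$ are formed objectwise, so the description of algebras in cartesian categories~\cite[Proposition~2.4.2.5]{HA} gives
\[
\Fun(\Alg_\Op,\Alg_\Op)\simeq\Alg_\Op(\D).
\]
The identity functor corresponds to a map of operads $j\colon\Op^\otimes\to\D^\times$ that sends the color to $U$. The center is thus the space of endomorphisms of $j$ over the category $\mathrm{Fin}_*$ of finite pointed sets.

On operations, $j$ is the inclusion $\Op(I)\to\Nat(U^I,U)$ of a summand in~\eqref{eq:free}. Mapping spaces in $\Op^\otimes$ and $\D^\times$ are disjoint unions, indexed by the maps in $\mathrm{Fin}_*$, of products of spaces of operations. Hence $j$ is faithful. We apply Lemma~\ref{lem:faithful} with $H=G=\Id_{\Op^\otimes}$, and restrict to the components that lie over the identity of $\mathrm{Fin}_*$. By naturality for inert maps, the value of a central element $\eta$ at any object of $\Op^\otimes$ is a tuple of copies of $U\eta$. It lies in the image of $j$ if and only if $\eta$ has degree one. So the degree one part of the center is the endomorphism monoid of the identity in the category $\Alg_\Op(\Op)$ of operad maps.

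Invertible elements have degree one, and so do their inverses. They are therefore the automorphisms of the identity in $\Alg_\Op(\Op)$. The maximal subgroupoid of this category is by definition the space of operad maps $\Op\to\Op$, so these automorphisms form $\Omega\Aut(\Op)$. If $\Op(1)$ is grouplike, then every transformation of degree one is an objectwise equivalence, and hence invertible.
\end{proof}

\subsection{Higher degrees}

Assume that $\Op(0)$ is contractible. For $o\in\Op(I)$ and $I'\subseteq I$, let $o|I'\in\Op(I')$ be the result of inserting the nullary operation at the inputs outside $I'$. Restriction to single inputs gives maps
\[
p_I\colon\Op(I)\longrightarrow\Op(1)^I.
\]
We call $\Op$ \emph{commutative} if all of these are equivalences.

\begin{proposition}\label{prop:EH}
Let $\Op(0)$ be contractible and $\Op(1)$ grouplike. If $\Zh(\Alg_\Op)$ has an element of degree at least two, then $\Op$ is commutative.
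\end{proposition}

\begin{proof}
Let $\eta$ be such an element, with $U\eta$ given by $\mu\in\Op(J)$, where $|J|\geqslant2$. We show by induction on $|I|$ that $p_I$ is an equivalence. This is clear for $|I|\leqslant1$, so let $|I|\geqslant2$.

Let $x_i$ be the generators of $F(I)$. Since $\eta$ is an algebra map on $F(I)$, the two maps
\[
o\longmapsto\eta\big(o(x_i)_{i\in I}\big)
\qquad\text{and}\qquad
o\longmapsto o(\eta x_i)_{i\in I}
\]
from $\Op(I)$ to $UF(I)$ are homotopic. They land in the summand in which every generator occurs $|J|$ times. This summand is $\Op(I\times J)_{h\Gamma}$, where $\Gamma=(\Sigma_J)^I$ permutes each set $\{i\}\times J$ separately. The two maps lift to $\Op(I\times J)$ as
\[
\alpha(o)=\mu\circ(o)_{j\in J}
\qquad\text{and}\qquad
\beta(o)=o\circ(\mu)_{i\in I}.
\]
Here the $j$-th copy of $o$ in $\alpha$ has the inputs $I\times\{j\}$, and the $i$-th copy of $\mu$ in $\beta$ has the inputs $\{i\}\times J$. The projection to the homotopy orbits is a principal $\Gamma$-covering. So for each component $K$ of $\Op(I)$, there is an element $\gamma_K\in\Gamma$ such that $\alpha$ and $\gamma_K\beta$ are homotopic on $K$.

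Choose a non-constant function $\varphi\colon I\to J$, and restrict operations to its graph, which we identify with $I$. Then $\alpha$ becomes
\[
o\longmapsto\big(\mu|\varphi(I)\big)\circ\big(o|\varphi^{-1}(j)\big)_{j\in\varphi(I)}.
\]
All the sets $\varphi^{-1}(j)$ are smaller than $I$. By induction, this map is homotopic to $\psi p_I$ for some $\psi\colon\Op(1)^I\to\Op(I)$, which does not depend on $K$. On the other hand, the graph meets each $\{i\}\times J$ exactly once. So $\gamma_K\beta$ becomes $o\mapsto o\circ u_K$, where $u_K\in\Op(1)^I$ is a tuple of unary restrictions of $\mu$. We obtain homotopies
\begin{equation}\label{eq:EH}
\psi p_I(o)\simeq o\circ u_K
\end{equation}
of maps $K\to\Op(I)$.

Composition with $u_K$ is a self-equivalence of $\Op(I)$. Hence $p_I$ is injective on homotopy groups in positive degrees, at every base point. Next, we have $p_I(o\circ u)\simeq p_I(o)u$, naturally in $u$. Suppose that $o\in K$ and $o'\in K'$ have the same image in $\pi_0\Op(1)^I$. Then~\eqref{eq:EH} gives $[o\circ u_K]=[o'\circ u_{K'}]$. Applying $p_I$ and cancelling in the group $\pi_0\Op(1)^I$, we get $[u_K]=[u_{K'}]$, and then $[o]=[o']$. So $p_I$ is injective on components.

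Finally, $\Op(I)$ is non-empty, because $\mu$ restricts to a binary operation. For each $o\in\Op(I)$, the map $u\mapsto p_I(o\circ u)$ is a self-equivalence of $\Op(1)^I$. This shows that $p_I$ is surjective on components and on the homotopy groups based at $o$.
\end{proof}

\subsection{Centers of categories of operad algebras}

An operad is \emph{reduced} if $\Op(0)$ and $\Op(1)$ are contractible.

\begin{theorem}{\upshape\bf(Centers of operad algebras)}\label{thm:operads}
Let $\Op$ be an operad with $\Op(0)$ contractible and $\Op(1)$ grouplike. If $\Op$ is not commutative, then
\[
\Zh(\Alg_\Op)\simeq\{0\}\sqcup\Omega\Aut(\Op),
\]
where $0$ is absorbing and $\Omega\Aut(\Op)$ is the group of units. In particular, this holds for every reduced operad that is not equivalent to $\E_\infty$.
\end{theorem}

\begin{proof}
Only the degrees zero and one occur, by Proposition~\ref{prop:EH}. They are described by Propositions~\ref{prop:zero} and~\ref{prop:one}. A reduced operad is commutative if and only if all its spaces are contractible, that is, if and only if it is equivalent to $\E_\infty$.
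\end{proof}

\begin{remark}\label{rem:infinity}
The categories of $\E_\infty$-spaces and of infinite loop spaces are the free semiadditive and the free additive presentable categories on one generator~\cite[Section~4]{GGN}. In each case, evaluation at the free object identifies the category of colimit preserving endofunctors with the category itself. The center is then the endomorphism space of that object:
\[
\Zh(\E_\infty\text{-spaces})\simeq\coprod_{k\geqslant0}B\Sigma_k,
\qquad
\Zh(\Omega^\infty\text{-spaces})\simeq QS^0.
\]
So $\E_\infty$ has to be excluded in Theorem~\ref{thm:operads}, and $n=\infty$ has to be excluded in Theorem~\ref{thm:loops}.
\end{remark}

\subsection{Applications}\label{ssec:apps_operads}

Theorem~\ref{thm:operads} applies to the little disks operads and to their framed variants. For the former, it answers the second half of the question of Dwyer and Szymik.

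\begin{corollary}
For $2\leqslant n<\infty$, we have
\[
\Zh(\E_n\text{\upshape-spaces})\simeq\{0\}\sqcup\Omega\Aut(\E_n).
\]
For $n=2$, this is the discrete monoid $\{0\}\sqcup\{t^m\mid m\in\bbZ\}$, where $t$ is the full rotation of the disk. For $n\geqslant3$, the component of the identity has non-trivial homotopy groups in infinitely many degrees.
\end{corollary}

\begin{proof}
The operad $\E_n$ is reduced, and $\E_n(2)\simeq S^{n-1}$ is not contractible. This gives the formula. Horel~\cite[Theorem~8.5]{Horel} proved that $\mathrm{O}(2)\to\Aut(\E_2)$ is an equivalence. He works with one-colored operads, which gives the same space because $\E_2(1)$ is contractible~\cite[Section~2.3]{HKK}. This settles the case $n=2$.

Let $n\geqslant3$. The action on little disks and evaluation at a binary operation give maps
\[
\mathrm{SO}(n)\longrightarrow\Aut(\E_n)\longrightarrow\E_n(2)\simeq S^{n-1},
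\]
whose composite is the usual projection with fiber $\mathrm{SO}(n-1)$. Set $d=n-1$ if $n$ is even and $d=2n-3$ if $n$ is odd. Then $d\geqslant3$ is odd, $\pi_dS^{n-1}$ is infinite, and $\pi_{d-1}\mathrm{SO}(n-1)$ is finite. So there is a map $g\colon S^d\to S^{n-1}$ of infinite order that lifts to $\mathrm{SO}(n)$, and hence to $\Aut(\E_n)$. Its degree or its Hopf invariant is non-zero, according to the parity of $n$. By Serre~\cite{Serre}, for all sufficiently large primes $p$ the map $g$ is injective on $p$-local homotopy groups, and $\pi_{d+2p-3}S^d$ has an element of order $p$. It follows that $\pi_{d+2p-4}\Omega\Aut(\E_n)$ has an element of order $p$ for all these primes.
\end{proof}

Restriction to grouplike algebras maps all of $\Omega\Aut(\E_n)$ to the element $1$ of Corollary~\ref{cor:loopspaces}. Thus every natural automorphism of $\E_n$-spaces, including the square of the braiding, becomes homotopic to the identity on $n$-fold loop spaces, in an essentially unique way.

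\end{document}
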